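\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
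\newcommand{\Nm}{\mathrm N}
\newcommand{\ee}{\mathbf e}
\newcommand{\uE}{\underline E}
\newcommand{\hF}{h_{\mathrm{Fal}}}

\begin{document}

\title[Jensen's formula and heights]{Jensen's formula and heights of generalized Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lilienfeldt and Shnidman proved a Gross--Zagier formula for a newform of weight $2k$ and an unramified Hecke character of infinity type $(2t,0)$, where $0<t<k$. We give a short proof of their theorem. The archimedean heights come from a version of Jensen's formula on the disc, so that no Green's kernel has to be constructed. The improper intersections at all places add up to the degree of one hermitian line bundle. The remaining terms match the Fourier coefficients of the Rankin--Selberg kernel one Euler factor at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

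\subsection{Main result}

Fix integers $0<t<k$, a normalized newform $f$ of weight $2k$ on $\Gamma_0(N)$, and an imaginary quadratic field $K\subset\C$ of odd discriminant $D$ in which every prime factor of $N$ splits. Write $h$ for the class number of $K$, $2u$ for its number of units, $H$ for its Hilbert class field and $\epsilon_K$ for its quadratic character. Let $\chi$ be a character of the group of fractional ideals with $\chi((\alpha))=\alpha^{2t}$, and put
\[
r_\chi(m)=\sum_{\fa\subset\oh_K,\ \Nm\fa=m}\chi(\fa),\qquad
L(f,\chi,s)=L^{(N)}(2s-2k-2t+1,\epsilon_K)\sum_{m\ge1}\frac{a_m(f)r_\chi(m)}{m^s}.
\]

On the product $X$ of a Kuga--Sato variety with a power of a CM elliptic curve there is a combination $\Delta_\chi$ of the generalized Heegner cycles of Bertolini--Darmon--Prasanna \cite{BDP}. We recall it in Section \ref{s:cycles}, together with the Beilinson--Bloch height pairing $\langle\ ,\ \rangle$ over $H$. Divide the span of the cycles $T_m\Delta_\chi$, $(m,N)=1$, by the kernel of this pairing, and let $\Delta'_{\chi,f}$ be the $f$-isotypic component of $\Delta_\chi$ in the quotient. We give a new proof of the following theorem of Lilienfeldt and Shnidman \cite[Thm.~1.1]{LS}.

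\begin{theorem}\label{thm:main}
The central derivative of $L(f,\chi,s)$ is
\[
L'(f,\chi,k+t)=\frac{4^{k+t}\pi^{2k}(f,f)}{(k-t-1)!\,(k+t-1)!\,hu^2|D|^{k-t-1/2}}\,
\langle\Delta'_{\chi,f},\Delta'_{\chi,f}\rangle .
\]
\end{theorem}

\subsection{Earlier work}

The analogues with $t=0$ are due to Gross--Zagier \cite{GZ} for $k=1$ and to Zhang \cite{Zh} for $k>1$, and Shnidman \cite{Sh} proved a $p$-adic analogue. The proof in \cite{LS} rests on the calculations of these three papers and on Brylinski's heights for local systems \cite{Br}. Its main new step, in \cite[\S\S6--9]{LS}, is to compute the Laplacian of a variation of Hodge structures, construct its Green's kernel and analyze that kernel at the cusps.

Lawson and Lilienfeldt \cite{LL} have since reproved the analytic half, and extended it to ramified $\chi$, by the method of Goldfeld--Zhang \cite{GoZ}. Qiu \cite{Qiu} treats $t=0$ at arbitrary level. Liu \cite{Liu} proves a formula in general weights on proper unitary Shimura curves, a setting that excludes the modular curve. We know of no proof of Theorem \ref{thm:main} besides that of \cite{LS}.

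\subsection{Strategy of proof}

We keep the plan of \cite{GZ,Zh,LS}, which is to identify $\langle T_m\Delta_\chi,\Delta_\chi\rangle$ with the $m$-th coefficient of a cusp form representing $L'$. Each of its four steps is shortened.

First, we compute the Fourier coefficients by one Poisson summation and one contour integral. This is a variant of the method of \cite{GoZ,LL}. It uses no trace from level $N|D|$, no genus theory and no Whittaker functions.

Second, we compute archimedean heights directly from the equation $dd^cg+\delta_Z=0$. Averaging over circles in the disc gives a first order differential equation, as in the classical proof of Jensen's formula. At the cusps we only need a bound, which follows by comparing $g$ with a power of a K\"ahler form. This argument, Proposition \ref{prop:jensen}, is the main new point. It replaces both \cite[\S\S6--9]{LS} and \cite{Br}.

Third, we group the intersections at finite places by isogenies. An isogeny defined in characteristic zero contributes the degree of a hermitian line bundle. This removes the separate study of split, inert and ramified primes dividing $m$, and the use of quasi-canonical liftings. The idea is close to the treatment of self-intersections by Conrad \cite{Co} and by Bruinier--Howard--Yang \cite{BHY}.

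Fourth, one counting lemma handles the other isogenies at all places, finite or infinite. The comparison of local counts with Euler factors is in the spirit of \cite{YZZ}.

\subsection{Assumptions}

Our hypotheses are those of \cite{LS}, from which we take only definitions. No height or Fourier coefficient computed in the papers above is used. Besides textbook material, we quote the formalism of arithmetic intersection theory \cite{GS,BGS}, the reciprocity law for tame symbols \cite{Ka}, the basic properties of Kuga--Sato varieties and their models \cite{Sc,KM,Zh}, Gross's theorem on canonical liftings \cite{Gr} and the Chowla--Selberg formula. Each is stated where it is used.

\subsection{Notations and conventions}

Throughout,
\[
a=k-t,\qquad b=k+t,\qquad \kappa=\sum_{j=1}^{a-1}\frac1j+\sum_{j=1}^{b-1}\frac1j,\qquad
\nu=(4|D|)^{a-1}\binom{2k-2}{a-1}^{-1}.
\]
We write $\fd=(\sqrt D)$, $L(s)=L(s,\epsilon_K)$ and $\ee(z)=e^{2\pi iz}$, and $e_\ell$ is the ramification index of $\ell$ in $K$. The Petersson product is $(f,f')=\int_{\Gamma_0(N)\backslash\mathcal H}f\overline{f'}y^{2k-2}d^2z$, where $y=\Im z$ and $d^2z$ is Lebesgue measure. We normalize $d^c$ by $dd^c\log|z|^2=\delta_0$. The infinite places of a number field containing $K$ are identified with its embeddings into $\C$ over $K$.

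\subsection{Outline}

Section \ref{s:jacobi} introduces two special functions, and Section \ref{s:L} computes the Fourier coefficients. Section \ref{s:heights} treats intersections with a cycle lying in one fiber. Section \ref{s:cycles} defines the cycles, whose local heights are computed in Sections \ref{s:arch} and \ref{s:fin}. The two sides are compared in Section \ref{s:final}.

\section{Jacobi functions}\label{s:jacobi}

Both sides of the formula involve the residue and a period of the rational differential
\[
\Omega_x=\frac{w^{a-1}(1-w)^{b-1}}{(x-w)^b}\,dw,
\]
namely
\[
P(x)=-\Res_{w=x}\Omega_x=\sum_j\binom{a-1}j\binom{b-1}jx^{a-1-j}(x-1)^j,
\qquad Q(x)=\int_0^1\Omega_x\quad(x>1).
\]
These are Jacobi functions of $2x-1$. Clearly $P(1)=1$, $P(x)\ge1$ for $x\ge1$, and $Q(x)=O(x^{-b})$ at infinity. We need three classical facts.

\begin{lemma}\label{lem:jacobi}
\begin{enumerate}
\item Let $\xi$ be an automorphism of a plane with basis $e,\bar e$, given by $\xi e=\alpha'e+\beta'\bar e$ and $\xi\bar e=\beta e+\alpha\bar e$. The coefficient of $e^{a-1}\bar e^{\,b-1}$ in $(\xi e)^{a-1}(\xi\bar e)^{b-1}$ is $\alpha^{2t}(\det\xi)^{a-1}P(\alpha\alpha'/\det\xi)$.
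\item We have $(Q/P)'=-1/\bigl(x^{2t+1}(x-1)P^2\bigr)$.
\item As $x\to1^+$, we have $Q(x)=-\log(x-1)-\kappa+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the binomial theorem.

For (2), expand $\Omega_x$ in partial fractions. The coefficient of $(x-w)^{-j}$ is, up to sign, that of $X^{b-j}$ in $(x+X)^{a-1}(x-1+X)^{b-1}$. It vanishes to order at least $j-1$ at $x=1$ and at least $j-1-2t$ at $x=0$. Hence $Q-P\log\frac x{x-1}\in x^{-2t}\Q[x]$. It follows that $x^{2t+1}(x-1)(PQ'-P'Q)$ is a polynomial with value $-1$ at $x=1$. It is bounded at infinity, so it is constant.

For (3), replacing $w^{a-1}$ by $1$ increases $Q(x)$ by $\int_0^1\frac{1-w^{a-1}}{1-w}dw+o(1)=\sum_{j<a}\frac1j+o(1)$. The substitution $X=(1-w)/(x-w)$ turns the new integral into $\int_0^{1/x}\frac{X^{b-1}}{1-X}dX=-\log(x-1)-\sum_{j<b}\frac1j+o(1)$.
\end{proof}

\section{$L$-functions}\label{s:L}

\subsection{Euler products}

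Given $m\ge1$ and a non-zero fractional ideal $\fc\subset\fd^{-1}$, we always put
\[
n=m-\Nm\fc,\qquad x=\Nm\fc/m .
\]
If $n\ne0$, let $\eta_\ell=(-n\Nm\fc,D)_\ell$ be the Hilbert symbol at the prime $\ell$. By the product formula, the number of primes with $\eta_\ell=-1$ is odd if $n>0$ and even if $n<0$.

Write $\fc=\alpha\fa^{-1}$ and $\Nm_\fa(\beta)=\Nm\beta/\Nm\fa$. Then $\Nm_\fa(\alpha+\beta)+n$ is a quadratic polynomial in $\beta\in\fa$ with integer coefficients. Define
\[
S(c)=\sum_{d\in(\Z/c\Z)^\times}\ \sum_{\beta\in\fa/c\fa}\ee\Bigl(\frac dc\bigl(\Nm_\fa(\alpha+\beta)+n\bigr)\Bigr),\qquad
\sigma_\fc(s)=\sum_{\substack{l,c\ge1\\ N\mid lc}}\frac{\epsilon_K(l)S(c)}{l^{1+2s}c^{2+2s}} .
\]
The sum over $\beta$ is a Gauss sum of size at most $c\sqrt{|D|}$, so the series converges absolutely for $\Re s>1/2$. Since $S$ is multiplicative, $\sigma_\fc$ is an Euler product $\prod_\ell\sigma_\ell$.

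\begin{lemma}\label{lem:euler}
If $\ell\nmid D$, then $\sigma_\ell(s)=\sum_j(\epsilon_K(\ell)\ell^{-2s})^j$, summed over $\ord_\ell N\le j\le\ord_\ell n$. If $\ell\mid D$, $n\neq0$ and $\fc$ is integral at $\ell$, then $\sigma_\ell(s)=1+\eta_\ell\,\ell^{-2s(1+\ord_\ell n)}$. In the remaining cases $\sigma_\ell=1$.
\end{lemma}

\begin{proof}
If $\ell\nmid D$, the Gauss sum of $d\Nm_\fa$ modulo $\ell^i$ is $(\epsilon_K(\ell)\ell)^i$. So $S(\ell^i)$ is this number times the Ramanujan sum $\sum_d\ee(dn/\ell^i)$. The Ramanujan sums for $i\le j$ add up to $\ell^j$ if $\ell^j\mid n$ and to $0$ otherwise, which gives the first formula.

Let $\ell\mid D$. If $\alpha\notin\fa_\ell$ and $i\ge1$, translating $\beta$ by $\ell^{i-1}\fd\fa$ multiplies the summand of $S(\ell^i)$ by a non-trivial character, so $S(\ell^i)=0$. Suppose $\alpha\in\fa_\ell$. The map $\Nm_\fa$ sends the Haar probability measure of $\fa_\ell$ to the measure on $\Z_\ell$ with density $y\mapsto1+(y\Nm\fc,D)_\ell$. The sum $\sum_{i\le j}\ell^{-2i}S(\ell^i)$ is the mean of this density on $-n+\ell^j\Z_\ell$. It equals $1$ for $j\le\ord_\ell n$ and $1+\eta_\ell$ for larger $j$.
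\end{proof}

In particular $\sigma_\fc(s)=N^{-2s}L(2s)$ when $n=0$. Suppose $n\ne0$. Then $\eta_\ell=(-1)^{\ord_\ell n}$ at inert primes, while $\eta_\ell=1$ if $\ell$ splits or if $\fc$ is not integral at $\ell$. When $\eta_\ell=1$ we therefore have
\begin{equation}\label{eq:values}
\sigma_\ell(0)=\begin{cases}
\max(0,1+\ord_\ell(n/N))&\text{if $\ell$ splits,}\\
2&\text{if $\ell\mid D$ and $\fc$ is integral at $\ell$,}\\
1&\text{otherwise,}
\end{cases}
\end{equation}
and when $\eta_\ell=-1$ we have
\begin{equation}\label{eq:derivs}
\sigma_\ell(0)=0,\qquad\sigma_\ell'(0)=e_\ell(1+\ord_\ell n)\log\ell .
\end{equation}

\subsection{Central derivative calculations}

Put $\mu_m=\log(m|D|/N)+2L'(0)/L(0)-\kappa$.

\begin{theorem}\label{thm:kernel}
There is a form $G\in S_{2k}(\Gamma_0(N))$ such that
\[
(G,f)=\frac{(2k-2)!\sqrt{|D|}}{2^{4k-1}\pi^{2k}}\,L'(f,\chi,b)
\]
and, with $\fc$ running over the non-zero fractional ideals contained in $\fd^{-1}$,
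\[
a_m(G)=-m^{a-1}\Bigl[\frac hu\,r_\chi(m)\mu_m+\sum_{\Nm\fc<m}\chi(\fc)\sigma_\fc'(0)P(x)+\sum_{\Nm\fc>m}\chi(\fc)\sigma_\fc(0)Q(x)\Bigr].
\]
\end{theorem}

These coefficients are real, since $\chi(\bar\fc)=\overline{\chi(\fc)}$.

\begin{proof}
Let $\theta_\fa(z)=\sum_{\alpha\in\fa}\alpha^{2t}\ee(\Nm_\fa(\alpha)z)$. Then $\Theta=\sum r_\chi(m)\ee(mz)=\frac1{2u}\sum_{[\fa]}\chi(\fa)^{-1}\theta_\fa$ is a cusp form of weight $2t+1$, so $y^{t+1/2}\Theta$ is bounded. For $1/2<\Re s<1$ set
\[
\Phi_s=\sum_{l\ge1}\frac{\epsilon_K(l)}{l^{1+2s}}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N/(N,l))}(y^{s+1-a}\Theta)|_{2k}\gamma ,
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. By the bound on $\Theta$, the series converges absolutely and $y^k|\Phi_s|$ is integrable on $\Gamma_0(N)\backslash\mathcal H$. Let $G_s$ be the cusp form having the same Petersson products with all cusp forms as $(2k-2)!\,(4\pi)^{s+1-a}\Gamma(s+b)^{-1}\Phi_s$. The terms with $(l,N)>1$ have lower level and are orthogonal to $f$. Unfolding the others gives $(G_s,f)=L(f,\chi,b+s)$. Pairing with the $m$-th Poincar\'e series gives
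\begin{equation}\label{eq:am}
a_m(G_s)=\frac{m^{2k-1}(4\pi)^{s+b}}{\Gamma(s+b)}\int_{\Gamma_\infty\backslash\mathcal H}\Phi_s(z)\,\ee(-m\bar z)\,y^{2k-2}\,d^2z .
\end{equation}

Let $\gamma$ have bottom row $(c,d)$ with $c>0$, and top left entry $d'$. Then $\gamma(z-d/c)=d'/c-1/(c^2z)$, and Poisson summation on the cosets of $c\fa$ in $\fa$ gives
\[
(\theta_\fa|_{2t+1}\gamma)\Bigl(z-\frac dc\Bigr)=\frac{-i}{c\sqrt{|D|}}\sum_{\alpha\in\fa\fd^{-1}}\alpha^{2t}\ee(\Nm_\fa(\alpha)z)\sum_{\beta\in\fa/c\fa}\ee\Bigl(\frac{d'\Nm\beta+\mathrm{Tr}(\alpha\bar\beta)}{c\,\Nm\fa}\Bigr).
\]
Replace $\beta$ by $d\beta$, multiply by $\ee(md/c)$ and sum over $d$ modulo $c$: the last sum becomes $S(c)$. The sum over $d$ within a residue class unfolds the integral in \eqref{eq:am} to $\mathcal H$. So the terms with $c>0$ contribute $-i|D|^{-1/2}\sum_\fc\chi(\fc)\sigma_\fc(s)I_s(x)$ to that integral, where
\[
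I_s(x)=\int_{\mathcal H}y^{s+b-1}z^{1-2a}|z|^{2(a-1-s)}\,\ee(mxz-m\bar z)\,d^2z .
\]
The integral of the absolute value is $O((1+x)^{\Re s-b})$, and $|\chi(\fc)|=\Nm\fc^t$. As $k-\Re s>1$, everything converges absolutely, which justifies both unfoldings. Integrating along rays and putting $w=\bar z/z$, we find
\[
I_s(x)=\frac{2\pi i\,\Gamma(b-s)}{2^{b+s}(2\pi m)^{b-s}}\,J_s(x),\qquad
J_s(x)=\frac1{2\pi i}\oint_{|w|=1}\Bigl(\frac{(1-w)(x-w)}{-w}\Bigr)^{s}\,\Omega_x ,
\]
where the base of the power has positive real part for $w\neq1$. Adding the terms with $c=0$ gives
\begin{equation}\label{eq:Gs}
\frac{a_m(G_s)}{m^{a-1}}=\frac{r_\chi(m)L(1+2s)}{m^s}+\frac{2\pi(4\pi^2m)^s}{\sqrt{|D|}}\,\frac{\Gamma(b-s)}{\Gamma(b+s)}\sum_\fc\chi(\fc)\sigma_\fc(s)J_s(x).
\end{equation}

We examine the terms near $s=0$. If $x<1$, then $J_0(x)=-P(x)$, and $\sigma_\fc(0)=0$ because some $\eta_\ell$ is $-1$. If $x\ge1$, shrinking the contour onto $[0,1]$ gives
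\[
J_s(x)=-\frac{\sin\pi s}\pi\int_0^1\Bigl(\frac{(1-w)(x-w)}w\Bigr)^s\,\Omega_x .
\]
For $x>1$ this is $-sQ(x)+O(s^2)$. For $x=1$ the integral is $\Gamma(a-s)\Gamma(2s)/\Gamma(a+s)$, and $\fc$ is an integral ideal. In terms of the entire function $\Lambda(s)=\pi^{-1}\sin(\pi s)\Gamma(2s)L(2s)$, the functional equation of $L$ reads $L(1+2s)=2\pi|D|^{-1/2}(2\pi/|D|)^{2s}\Lambda(-s)$. So the first term of \eqref{eq:Gs} and the terms with $x=1$ add up to
\[
\frac{(2\pi)^{1+2s}}{\sqrt{|D|}}\,r_\chi(m)\Bigl[\frac{\Lambda(-s)}{(mD^2)^s}-\Bigl(\frac m{N^2}\Bigr)^s\,\frac{\Gamma(a-s)\Gamma(b-s)}{\Gamma(a+s)\Gamma(b+s)}\,\Lambda(s)\Bigr].
\]
We have $\Lambda(0)=h/2u$ and $\Lambda'(0)/\Lambda(0)=2\Gamma'(1)+2L'(0)/L(0)$, so the bracket is $-(h/u)\mu_ms+O(s^2)$.

For $|\Re s|<1$ the terms of \eqref{eq:Gs} with $x\ne1$ are holomorphic, and $O(\Nm\fc^{|\Re s|-k+\varepsilon})$ by Lemma \ref{lem:euler}. So the series converges locally uniformly in that strip. As $S_{2k}(\Gamma_0(N))$ is finite-dimensional, $G_s$ continues holomorphically to the strip. Take $G=\frac{\sqrt{|D|}}{2\pi}\frac{d}{ds}G_s\big|_{s=0}$.
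\end{proof}

\section{Heights}\label{s:heights}

Let $F\supset K$ be a number field. On a regular, flat, projective $\oh_F$-scheme, an arithmetic cycle $(\cZ,g)$ has curvature $dd^cg+\delta_Z$. An arithmetic class $\hat\alpha$ of curvature $\omega$ has a height $(\hat\alpha\mid\cZ)$ on each cycle $\cZ$ of complementary codimension \cite[\S2.3]{BGS}. This height obeys the projection formula, and it is related to the Gillet--Soul\'e product by
\begin{equation}\label{eq:BGS}
\hat\alpha\cdot(\cZ,g)=(\hat\alpha\mid\cZ)+\sum_{v\mid\infty}\int g_v\wedge\omega_v .
\end{equation}
In particular $(\hat\alpha\mid\dv R)=\sum_{v\mid\infty}\int_{V_v}\log|R|^2\omega_v$ for a rational function $R$ on an integral subscheme $V$. For a cycle in the fiber over a finite place $v$, the height is $\log\Nm v$ times the intersection number in that fiber.

\subsection{Means over circles}

Given functions $R$ and $\zeta$ and a prime divisor $V$, let $R_V$ be the restriction of $R^{\ord_V\zeta}\zeta^{-\ord_VR}$ to $V$. Up to sign this is the tame symbol. In limits as $r\to0$ we ignore a null set of radii.

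\begin{lemma}\label{lem:circle}
Let $\zeta$ be a non-constant holomorphic function and $R$ a non-zero meromorphic function on a connected complex manifold of dimension $d$. Let $\omega$ be a smooth compactly supported form of degree $2d-2$. As $r\to0$,
\[
\frac1{2\pi}\int_{|\zeta|=r}\log|R|\,d\arg\zeta\wedge\omega=\sum_{V\subset\{\zeta=0\}}\int_V\bigl(\log|R_V|+\ord_V(R)\log r\bigr)\,\omega+o(1).
\]
\end{lemma}

\begin{proof}
After blowing up, $R$ and $\zeta$ are locally monomials times units. We use the standard identity of currents
\[
d\bigl(\log|R|\,d\arg\zeta-\log|\zeta|\,d\arg R\bigr)=\Im(d\log R\wedge d\log\zeta)+2\pi\sum_V\log|R_V|\,\delta_V ,
\]
in which all forms are locally integrable. Both sides are bimultiplicative and alternating in $(R,\zeta)$, so it suffices to check it for units and distinct coordinates, where it is clear. Replace $\zeta$ by $\zeta/r$, multiply by $\omega$ and apply Stokes' theorem on $\{|\zeta|\le r\}$. The boundary and the divisors in $\{\zeta=0\}$ give the two sides of the lemma. The other terms tend to $0$ by dominated convergence, as $|\log|\zeta/r||\le|\log|\zeta||$ for $|\zeta|\le r\le1$.
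\end{proof}

\subsection{Local height decomposition}\label{ss:decomp}

Let $\pi\colon\cX\to\cC$ be a morphism of regular, flat, projective $\oh_F$-schemes of relative dimensions $2b-1$ and $1$. Let $o$ be a section of $\cC$. Assume that it has a Zariski neighborhood on which it is cut out by a function $\tau$ and over which $\pi$ is an abelian scheme. Put $\cB=\pi^{-1}(o)$. We split any cycle on $\cX$ as $\cZ=\cZ^0+\cZ'$, where $\cZ^0$ collects the components contained in $\cB$. Roman letters denote generic fibers.

At each infinite place $v$, choose a holomorphic coordinate $\zeta$ centered at $o$ and put $\tau_v'=(d\tau/d\zeta)(0)$. Over a disc, $X_v$ is the product of the disc with a real torus, and the constant sections are holomorphic. We call a form \emph{constant} if it is pulled back from an invariant form on the torus. The cohomology of each fiber is identified with the space of constant forms.

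Let $\cY$ be a cycle of codimension $b-1$ on $\cB$, and let $\omega=\omega_v$ be the constant form representing $Y_v$. Lift $\cY$ to an arithmetic class $\hat Y$ on $\cB$ with curvature $\omega$. For a current $g$ of type $(b-1,b-1)$ on $X_v$, let $M_r(g)$ be the mean of $\pi_*(g\wedge\omega)$ over $|\zeta|=r$. In all our cases this distribution is a locally integrable function.

The next result is an averaged form of Zhang's local decomposition \cite[\S1.2]{Zh}.

\begin{proposition}\label{prop:decomp}
Let $(\cZ,g)$ be an arithmetic cycle of codimension $b$ and curvature zero on $\cX$. Its product with any arithmetic cycle on $\cX$ lifting $\cY$ is
\begin{equation}\label{eq:decomp}
(\hat Y\mid\cB\cdot\cZ')+\sum_{v\mid\infty}\lim_{r\to0}\Bigl(M_r(g_v)+(Z^0\cdot Y)_B\log|r\tau_v'|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $i\colon\cB\to\cX$ be the inclusion. As the curvature is zero, \eqref{eq:BGS} and the projection formula show that the product is $i^*(\cZ,g)\cdot\hat Y$. We prove that this last number equals \eqref{eq:decomp} whatever the curvature. Rescale $\zeta$ so that $\tau_v'=1$.

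A horizontal component of $\cZ^0$ is a divisor on an integral subscheme $\cW\not\subset\cB$ that is regular at its generic point. By weak approximation, some rational function on $\cW$ has order $1$ along it and order $0$ along the other prime divisors of the normalization that lie over $\cB$. So by linearity it suffices to treat three cases.

\emph{Case 1: $\cZ=0$ and $g\in\operatorname{im}\partial+\operatorname{im}\bar\partial$.} If $\theta$ is a test $2$-form on the disc, each component of pure type of $\omega\wedge\pi^*\theta$ is closed, because its coefficients depend only on $\zeta$. Hence $\pi_*(g\wedge\omega)=0$, and both sides vanish.

\emph{Case 2: $(\cZ,g)=(\dv R,-\log|R|^2\delta_W)$, with $\cW\not\subset\cB$ horizontal.} We must show that \eqref{eq:decomp} is zero. On a normal excellent scheme, the divisors of the tame symbols of two rational functions add up to zero \cite[Prop.~1]{Ka}. Applied to $R$ and $\tau$ on the normalization of $\cW$, near $\cB$, this says that $\cB\cdot\cZ'=\sum_V\dv R_V$, where $V$ runs over the prime divisors above $\cB$. So the first term of \eqref{eq:decomp} is $\sum_v\sum_V\int_{V_v}\log|R_V|^2\omega$. By Lemma \ref{lem:circle} on a resolution of $W_v$, the second term is its negative.

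\emph{Case 3: $Z^0=0$ and $g$ is of logarithmic type along $|Z|$.} Here $i^*(\cZ,g)=(\cB\cdot\cZ',g|_B)$; vertical components in $\cB$ pull back to zero since $\oh(\cB)|_\cB$ is trivial. By \eqref{eq:BGS} we must show that $M_r(g)\to\int_Bg\wedge\omega$. By definition \cite[\S1.3]{GS}, $g$ is the direct image, under a proper map that is smooth away from $|Z|$, of a form given locally by $\sum_j\log|R_j|\,\alpha_j$. Here $\alpha_j$ is smooth, and $R_j$ is a constant or a coordinate vanishing only above $|Z|$. Apply Lemma \ref{lem:circle} with a partition of unity. Divisors above $|Z|\cap B$ contribute nothing, since $\dim(|Z|\cap B)\le b-2$ and $\omega$ has degree $2b-2$. Along the other divisors in $\{\zeta=0\}$ we have $\ord\zeta=1$ and $\ord R_j=0$, and they contribute $\int_Bg\wedge\omega$.
\end{proof}

\section{Generalized Heegner cycles}\label{s:cycles}

\subsection{Cycles}

Let $A/H$ be an elliptic curve with CM by $\oh_K$, acting on $\Lie A$ through $K\subset H$. Let $\fn$ be an ideal with $\oh_K/\fn\simeq\Z/N\Z$. Choose a multiple $M$ of $N$ that is a product of two coprime integers $\ge3$ and has only split prime factors. Let $X(M)$ be the curve of all full level $M$ structures, and let $d_M$ be the degree of $X(M)\to X_0(N)$. Let $X=W_{2k-2}\times A^{2t}$, where $W_{2k-2}$ is the Kuga--Sato variety over $X(M)$. The smooth fibers of $X\to X(M)$ have the form $E^{2k-2}\times A^{2t}$.

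Let $\epsilon$ be the product of Scholl's projector on $W_{2k-2}$ with the projector onto $H^{1,0}(A)^{\otimes2t}$ given by the CM action. It has coefficients in $K$ and preserves the fibers. It projects the cohomology of a smooth fiber onto $\Sym^{2k-2}H^1(E)\otimes H^{1,0}(A)^{\otimes2t}$, and it kills the cohomology of $X$ in even degrees \cite{Sc,BDP}. A bar over a projector or a cycle means conjugation of its coefficients.

Let $Y=\Gamma_{\sqrt D}^{a-1}\times\Gamma_1^{2t}\subset A^{2k-2}\times A^{2t}$. Here $\Gamma$ denotes a graph, and each $\Gamma_1$ joins a factor of $A^{2k-2}$ to a factor of $A^{2t}$. An isogeny $\psi\colon A\to E$ of degree prime to $N$ gives a point $\uE=(E,\psi(A[\fn]))$ of $X_0(N)$. Acting on the first $2k-2$ factors, it also gives a cycle $\psi_*Y$ on $E^{2k-2}\times A^{2t}$. Put
\[
Z_\psi=\frac12\sum_\iota\epsilon\,(\psi_*Y)_\iota ,
\]
where $\iota$ runs over the $2d_M$ level structures above $\uE$, and $(\psi_*Y)_\iota$ is the copy of $\psi_*Y$ in the fiber over $(E,\iota)$. Thus the points above $\uE$ are counted with their ramification index, as they are in \cite[\S9.2]{LS}. The cycle $Z_\psi$ has codimension $b$ and is null-homologous. For $(m,N)=1$, the Hecke correspondence acts by $T_mZ_\psi=\sum_CZ_{\varphi_C\psi}$, where $\varphi_C\colon E\to E/C$ runs over the quotients by subgroups of order $m$.

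Choose integral representatives $\fa$ of the ideal classes, of norm prime to $M$, and let $\phi_\fa\colon A\to A/A[\fa]$ be the quotient maps. Then $\phi_{\fa*}Y$ is $\Nm\fa^{a-1}$ times the product of graphs $Y^\fa$ of \cite[\S5.2]{LS}. The cycle in Theorem \ref{thm:main} is therefore
\[
\Delta_\chi=d_M^{-1/2}(Z_\chi+\bar Z_\chi),\qquad Z_\chi=\sum_\fa\chi(\fa)^{-1}\Nm\fa^{1-a}Z_{\phi_\fa}.
\]

\subsection{Integral models}

Let $F\supset H(\mu_M)$ be a number field over which $A$ has good reduction. There is a regular projective model $\pi\colon\cX\to\cC$ of $X\to X(M)$ over $\oh_F$, which is an abelian scheme away from the cusps; see \cite[\S2.2]{Zh}, \cite[\S2.2]{Qiu} and \cite[\S5.4]{LS}. The surface $\cC$ resolves the normalized Katz--Mazur model. The latter is smooth outside the supersingular points in characteristics dividing $M$ \cite[Ch.~13]{KM}, and our CM sections avoid those points. Near these sections, $\cC$ is thus quasi-finite over the moduli stack $\mathcal M$ of cyclic $N$-isogenies.

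As in \cite{Zh,LS}, the height pairing of two combinations of the $Z_\psi$ and $\bar Z_\psi$ is the hermitian form
\[
\langle Z_1,Z_2\rangle=\frac{(-1)^b}{[F:H]}\,(\cZ_1,g_1)\cdot(\bar\cZ_2,g_2).
\]
Here $\cZ_i$ is the Zariski closure of $Z_i$, $g_1$ is a Green form of logarithmic type and curvature zero, and $g_2$ is any Green current. By the projection formula, the pairing does not change when $F$ grows. In each calculation we take $F$ so large that the points and isogenies involved are rational, and that the sections involved have free conormal modules. Each such section then has an equation $\tau$ as in Section \ref{ss:decomp}.

\subsection{Cycle classes}

Fix $m$ prime to $N$ and two isogenies $\psi_i\colon A\to E_i$ as above. For a finite place $v$ of $F$, let $\Hom_v(E_1,E_2)$ be the group of homomorphisms between the geometric special fibers. For an infinite place, let it be the group of homomorphisms between the \emph{real} tori $E_{i,v}(\C)$. Let $\Hom_v^m$ be the set of elements of degree $m$ that respect the subgroups of order $N$. Let $\Hom^m\subset\Hom_v^m$ consist of those that come from isogenies over $F$.

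After tensoring with $\Q$, each $\varphi$ is the sum of a $K$-linear part $\varphi_+$ and a $K$-antilinear part $\varphi_-$, and $\deg\varphi=\deg\varphi_++\deg\varphi_-$. For $\varphi\in\Hom_v^m$ let $\xi=\hat\psi_2\varphi\psi_1$, so that $\xi_+\in K$, and put
\[
x(\varphi)=\frac{\deg\varphi_+}m,\qquad\rho(\varphi)=\xi_+^{2t}(\deg\xi)^{a-1}P(x(\varphi)).
\]

\begin{lemma}\label{lem:fiber}
In the cohomology of $E_2^{2k-2}\times A^{2t}$ at $v$, the intersection number of $\epsilon\varphi_*\psi_{1*}Y$ with $\bar\epsilon\psi_{2*}Y$ is $(-1)^{b-1}\nu\rho(\varphi)$. That of $\bar\epsilon\varphi_*\psi_{1*}Y$ with $\bar\epsilon\psi_{2*}Y$ is zero.
\end{lemma}

\begin{proof}
We use Betti cohomology, or $\ell$-adic cohomology with coefficients extended to $\C$. By the projection formula, the first number is $\xi_*\epsilon Y\cdot\bar\epsilon Y$. Choose a basis $e,\bar e$ of $H^1(A)$ with $\int e\wedge\bar e=1$ on which $\alpha\in\oh_K$ acts by $\alpha^*e=\alpha e$ and $\alpha^*\bar e=\bar\alpha\bar e$. The components of $\Gamma_1$ and $\Gamma_{\sqrt D}$ in $H^1\otimes H^1$ are $\bar e\otimes e-e\otimes\bar e$ and $-\sqrt D(\bar e\otimes e+e\otimes\bar e)$. Hence
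\[
[\epsilon Y]=(-2\sqrt D)^{a-1}e^{a-1}\bar e^{\,b-1}\otimes e^{2t},\qquad
[\bar\epsilon Y]=(-2\sqrt D)^{a-1}\bar e^{\,a-1}e^{b-1}\otimes\bar e^{\,2t}.
\]
The cup product on $(H^1)^{\otimes(2b-2)}$ is $(-1)^{b-1}$ times the tensor power of the cup product on $H^1$. Under that tensor power the two monomials pair to $(-1)^{b-1}\binom{2k-2}{a-1}^{-1}$. As $a\equiv b\pmod2$, we get $\epsilon Y\cdot\bar\epsilon Y=(-1)^{b-1}\nu$. All other monomials pair to zero with $[\bar\epsilon Y]$. Finally, $\xi_*$ has determinant $\deg\xi$ and diagonal entries $\bar\xi_+,\xi_+$ in the basis $e,\bar e$, so Lemma \ref{lem:jacobi}(1) applies.
\end{proof}

In the next two sections we fix a level structure above $\uE_2$, with section $o$, and take for $\cY$ the closure of $\bar\epsilon\psi_{2*}Y$.

\section{Archimedean local heights}\label{s:arch}

Fix an infinite place. Let $e=dw$ and $e_A$ be non-zero holomorphic differentials on $E_2$ and $A$. The unit disc parametrizes complex structures on the real torus $E_2(\C)$, where at $\zeta=re^{i\theta}$ the holomorphic differential is
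\[
e_\zeta=\frac{e-\zeta\bar e}{\sqrt{1-r^2}} .
\]
This makes the disc the universal cover of the component of the open modular curve through $o$, and we pull $X$ back to it.

Let $Z$ be a null-homologous cycle of codimension $b$ on $X$, supported in smooth fibers. Let $g$ be a Green form of logarithmic type with $dd^cg+\delta_Z=0$. Let $Z_\zeta$ be the part of $Z$ over $\zeta$, and put $c_\zeta=\int_{Z_\zeta}\omega$.

\begin{proposition}[Jensen's formula]\label{prop:jensen}
As $r\to0$, we have
\[
M_r(g)=-c_0(\log r^2+\kappa)+\sum_{\zeta\ne0}c_\zeta\,\frac QP\Bigl(\frac1{1-|\zeta|^2}\Bigr)+o(1),
\]
and the sum converges absolutely.
\end{proposition}

\begin{proof}
On the fiber over $\zeta$, the classes of type $(b-1,b-1)$ in the image of $\epsilon$ form a line, spanned by $v_\zeta=e_\zeta^{a-1}\bar e_\zeta^{\,b-1}\otimes e_A^{2t}$. Scale $e_A$ so that $\int v_0\wedge\omega=1$. By Lemma \ref{lem:jacobi}(1),
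\[
\int v_\zeta\wedge\omega=p(r):=x^tP(x),\qquad\text{where }x=1/(1-r^2).
\]
Let $[g]_\zeta$ be the average over translations of the restriction of $g$ to the fiber. Then $\epsilon[g]_\zeta=U(\zeta)v_\zeta$ for a locally integrable function $U$. Let $U_0(r)$ be its mean on $|\zeta|=r$. Pairing with $\omega$ factors through $\epsilon$, so $M_r(g)=p(r)U_0(r)$.

\emph{Step 1: bounds.} Give each fiber the flat metric of its product polarization. The norm of $v_\zeta$ is constant, while that of $\epsilon[Z_\zeta]$ takes finitely many values. Hence $c_\zeta=O(p(|\zeta|))$, and the terms of the sum are $O((1-|\zeta|^2)^k)$. The sum runs over finitely many orbits of a Fuchsian group, so it converges absolutely since $k\ge2$.

For the same reason $|U|$ descends to the modular curve. We claim that it is bounded near the cusps. Let $\Psi$ be the $(b-1)$-st power of a K\"ahler form on the compact manifold $X$. Near the cuspidal fibers $g$ is smooth. So there is a constant $C$ with $|g|\le C\Psi$ on every complex $(b-1)$-plane tangent to $X$ there. Averaging gives $|[g]_\zeta|\le C[\Psi]_\zeta$ on such planes in the fiber, and therefore $\|[g]_\zeta\|=O(\|[\Psi]_\zeta\|)$. Since $\Psi$ is closed, $[\Psi]_\zeta$ does not depend on $\zeta$. Neither does its norm, because on forms of type $(b-1,b-1)$ the metric agrees with the pairing induced by the polarization. This proves the claim.

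It follows that the integrals of $|U|$ over hyperbolic balls of radius $1$ are bounded. Hence so are its means over large balls, and $|U_0(r)|$ does not tend to infinity as $r\to1$.

\emph{Step 2: a differential equation.} Since $\omega$ is closed, the current $\eta=\pi_*(d^cg\wedge\omega)$ satisfies $d\eta=-\sum c_\zeta\delta_\zeta$. Translations by constant sections are holomorphic and fix $\omega$. To compute $\eta$ we may therefore average $g$ over them.

Now $d^cg=\frac1{4\pi}J\,dg$, where $J$ acts by $i^{q-p}$ on forms of type $(p,q)$. The operator $J$ preserves the splitting of forms into base and fiber degrees, and $J\,dr=r\,d\theta$. So the coefficient of $d\theta$ in $\eta$ is
\[
\frac r{4\pi}\int J\,\partial_r(Uv_\zeta)\wedge\omega .
\]
We have $\partial_re_\zeta=-e^{i\theta}\bar e_\zeta/(1-r^2)$. Thus $\partial_rv_\zeta$ has only components of types $(b,b-2)$ and $(b-2,b)$, on which $J=-1$, whereas $Jv_\zeta=v_\zeta$. The coefficient is therefore $\frac r{4\pi}(p\,\partial_rU-p'U)$. Testing the equation for $d\eta$ against radial functions gives
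\[
\frac r2\,(pU_0'-p'U_0)=-\sum_{|\zeta|<r}c_\zeta
\]
as distributions on $0<r<1$.

\emph{Step 3: integration.} Put $\lambda(r)=(Q/P)(x)$. Since $2\,dr/r=dx/(x(x-1))$, Lemma \ref{lem:jacobi}(2) says that $\lambda'=-2/(rp^2)$. By Step 2, the function
\[
\frac{U_0(r)}{p(r)}-\sum_\zeta c_\zeta\,\lambda\bigl(\max(r,|\zeta|)\bigr)
\]
is constant almost everywhere. As $r\to1$, the sum tends to $0$ and $p(r)$ tends to infinity. By Step 1 the constant is $0$. Now let $r\to0$, using $p(r)=1+O(r^2)$ and Lemma \ref{lem:jacobi}(3).
\end{proof}

We apply this to $Z=2T_mZ_{\psi_1}$. It is a sum over the pairs $(C,\iota)$, where $C\subset E_1$ has order $m$ and $\iota$ is a level structure above $\uE_1/C$. A lift $\zeta$ of such a pair to the disc identifies $E_1/C$ with the real torus $E_2(\C)$. This gives a bijection between the triples $(C,\iota,\zeta)$ and $\Hom_v^m$. If $\varphi(w)=\alpha w+\beta\bar w$ on universal covers, then $\varphi^*e_\zeta$ is holomorphic exactly when $\zeta=\beta/\bar\alpha$. Hence $1/(1-|\zeta|^2)=x(\varphi)$, and $\zeta=0$ if and only if $\varphi\in\Hom^m$. By Lemma \ref{lem:fiber}, $\varphi$ contributes $(-1)^{b-1}\nu\rho(\varphi)$ to $c_\zeta$. For $\varphi\notin\Hom^m$ we put
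\[
\mu_v(\varphi)=\frac QP\bigl(x(\varphi)\bigr).
\]

\section{Non-archimedean local heights}\label{s:fin}

Let $v$ be a finite place. Let $W_v$ be the ring of integers of the completed maximal unramified extension of $F_v$, with uniformizer $\varpi_v$. For $\varphi\in\Hom_v^m\setminus\Hom^m$ put
\[
\mu_v(\varphi)=\max\{l:\varphi\text{ lifts to }W_v/\varpi_v^l\}\cdot\log\Nm v,
\]
where lifts must respect the subgroups of order $N$.

Each pair $(C,\iota)$ defines a section $o'$ of $\cC$. If $o'$ meets $o$ at $v$, the reductions of $E_1/C$ and $E_2$ are identified, and the pair determines an element of $\Hom_v^m$. Let $I_v(\varphi)$ be the sum of $(o'\cdot o)_v\log\Nm v$ over the pairs that determine $\varphi$ and have $o'\ne o$. For $Z=2T_mZ_{\psi_1}$, the cycle $\cB\cdot\cZ'$ is the sum of the special fibers of the summands of $\cZ'$ with multiplicities $(o'\cdot o)_v$. Lemma \ref{lem:fiber} gives
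\begin{equation}\label{eq:finite}
(\hat Y\mid\cB\cdot\cZ')=(-1)^{b-1}\nu\sum_{v\nmid\infty}\ \sum_{\varphi\in\Hom_v^m}I_v(\varphi)\rho(\varphi).
\end{equation}

We normalize the Faltings height $\hF$ by the metric $\|dw\|^2=\frac1{2\pi}|\int dw\wedge d\bar w|$. Then $\Lie E\simeq H^1(E,\oh)$ has arithmetic degree $-2[F:K]\hF(E)$ over $\oh_F$.

\begin{proposition}\label{prop:finite}
If $\varphi\notin\Hom^m$, then $I_v(\varphi)=\mu_v(\varphi)$. If $\varphi\in\Hom^m$, then
\[
\sum_{v\nmid\infty}I_v(\varphi)+\sum_{v\mid\infty}\log|\tau_v'|^2=[F:K]\Bigl(\log\frac mN-2\hF(E_1)-2\hF(E_2)\Bigr).
\]
\end{proposition}

\begin{proof}
We use two standard facts. The first order deformations of an elliptic curve $E$ form the module $\cT_E=H^1(E,\oh)\otimes\Lie E$, and an isogeny $\phi\colon E\to E'$ extends to the deformations $\delta,\delta'$ if and only if
\begin{equation}\label{eq:obstruction}
\phi_*\delta=\phi^*\delta'\quad\text{in }H^1(E,\oh)\otimes\Lie E'.
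\end{equation}
Also, the schemes of subgroups and of cyclic subgroups of a given order in $E$ are finite and flat over the base \cite[Thms.~6.6.1, 6.8.1]{KM}.

Take first for $\phi$ the $N$-isogeny defined by $\uE_2$. At the places dividing $N$, it has the same effect on formal groups as $A\to A/A[\fn]$. So the images of $\phi_*$ and $\phi^*$ in \eqref{eq:obstruction} are $\fn$ and $\bar\fn$ times the target. These ideals are coprime. Hence the fibers of $\mathcal M$ have one-dimensional tangent spaces along $\uE_2$. By flatness $\mathcal M$ is smooth there, and its tangent module is $\bar\fn\cT_{E_2}$.

Fix $\varphi\in\Hom_v^m$. In the deformation space of the reduction of $\uE_2$ over $W_v$, consider the closed locus where $\varphi$ lifts to a map from the constant family $\uE_1$. This locus is the deformation space of the subgroup $\ker\varphi$ of $E_1$. It is therefore a finite flat divisor with reduced generic fiber, and it is a section if $v\nmid m$. Let $\Lambda_\varphi\in W_v[[\tau]]$ be the pullback of its equation to $\cC$. The map $\cC\to\mathcal M$ is quasi-finite here, and \'etale on generic fibers. So $\Lambda_\varphi$ is a unit times $\prod(\tau-\tau(o'))$, the product being over the pairs that determine $\varphi$. If $\varphi\notin\Hom^m$, we get $I_v(\varphi)=\ord_v\Lambda_\varphi(0)\cdot\log\Nm v=\mu_v(\varphi)$.

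If $\varphi\in\Hom^m$, exactly one factor has $o'=o$, so $I_v(\varphi)=\ord_v\Lambda_\varphi'(0)\cdot\log\Nm v$. Let $\delta\in\bar\fn\cT_{E_2}$ be the image of $\partial/\partial\tau$. We claim that $\ord_v\Lambda_\varphi'(0)$ is the order at $v$ of the section $\varphi^*\delta$ of
\[
\mathcal N=\bar\fn\,H^1(E_1,\oh)\otimes\Lie E_2 .
\]
For $v\nmid N$ the subgroups of order $N$ impose no condition, and the claim is \eqref{eq:obstruction} for $\varphi$ over the rings $W_v/\varpi_v^l$. For $v\mid N$ the map $\varphi^*$ is an isomorphism and $\Lambda_\varphi$ comes from a coordinate on $\mathcal M$, so the claim holds again. Thus
\[
\sum_{v\nmid\infty}I_v(\varphi)=\widehat{\deg}\,\mathcal N+\sum_{v\mid\infty}\log\|\varphi^*\delta\|_v^2 .
\]
Here $\widehat{\deg}\,\mathcal N=-[F:K](\log N+2\hF(E_1)+2\hF(E_2))$. At infinity, the Kodaira--Spencer class of $\partial/\partial\zeta$ is $\pm d\bar w\otimes\partial/\partial w$, which has norm $1$, and $\varphi^*$ multiplies norms by $\sqrt m$. So $\|\varphi^*\delta\|_v^2=m/|\tau_v'|^2$.
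\end{proof}

\section{Final formula}\label{s:final}

\subsection{The global height}

\begin{theorem}\label{thm:height}
Let $(m,N)=1$ and $\mu=\log(m/N)-2\hF(E_1)-2\hF(E_2)-\kappa$. Then $\langle T_m\bar Z_{\psi_1},Z_{\psi_2}\rangle=0$ and
\[
\langle T_mZ_{\psi_1},Z_{\psi_2}\rangle=-\frac{d_M\nu h}2\Bigl(\mu\sum_{\varphi\in\Hom^m}\rho(\varphi)+\frac1{[F:K]}\sum_v\ \sum_{\varphi\in\Hom_v^m\setminus\Hom^m}\mu_v(\varphi)\rho(\varphi)\Bigr).
\]
In particular, $T_m$ is self-adjoint.
\end{theorem}

\begin{proof}
Insert Proposition \ref{prop:jensen}, formula \eqref{eq:finite} and Proposition \ref{prop:finite} into Proposition \ref{prop:decomp}. The product of $2T_mZ_{\psi_1}$ with $\cY$ is then $(-1)^{b-1}\nu[F:K]$ times the expression in parentheses. This is the same for all $2d_M$ summands of $2\bar Z_{\psi_2}$, and the formula follows. With $\bar Z_{\psi_1}$ in place of $Z_{\psi_1}$, every term vanishes by Lemma \ref{lem:fiber}. Finally, passing to the dual $m\varphi^{-1}$ preserves $\mu_v$ and conjugates $\rho$.
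\end{proof}

\subsection{Counting isogenies}

Now let $\psi_i=\phi_{\fa_i}$, where $\fa_1$ and $\fa_2$ run over the chosen representatives. To a triple $(\fa_1,\fa_2,\varphi)$ with $\varphi\in\Hom_v^m$ attach the ideal
\[
\fc=(\phi_{\fa_2}^{-1}\varphi\,\phi_{\fa_1})_+\,\fa_1^{-1}\fa_2 .
\]
It has norm $\deg\varphi_+$, so that $x=x(\varphi)$ and $n=\deg\varphi_-$ in the notation of Section \ref{s:L}. From the definition of $\rho$,
\begin{equation}\label{eq:weight}
\chi(\fa_1)^{-1}\,\overline{\chi(\fa_2)}^{\,-1}\,\Nm(\fa_1\fa_2)^{1-a}\rho(\varphi)=m^{a-1}\chi(\fc)P(x).
\end{equation}
Triples with $\fc=0$ have $\rho(\varphi)=0$, and we discard them.

At every place, the $K$-linear homomorphisms $E_1\to E_2$ correspond to the elements of $\fa_1\fa_2^{-1}$. They respect $\fn$-torsion and come from characteristic zero. Hence $\varphi\in\Hom^m$ if and only if $n=0$, and each integral ideal of norm $m$ arises from $2uh$ triples. In general, if $\vartheta=(1+\sqrt D)/2$, then $\sqrt D\varphi_+=\vartheta\varphi-\varphi\bar\vartheta$ is a homomorphism. So $\fc\subset\fd^{-1}$.

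\begin{lemma}\label{lem:count}
Let $v$ lie above $q\le\infty$, and let $0\ne\fc\subset\fd^{-1}$ have $n\ne0$. The number of triples at $v$ with ideal $\fc$ is zero unless the set of primes with $\eta_\ell=-1$ is $\{q\}\setminus\{\infty\}$. In that case it is $2u^2e_q\prod_{\ell\ne q}\sigma_\ell(0)$, where $e_\infty=1$.
\end{lemma}

\begin{proof}
If $q$ splits, the reduction is ordinary, so there are no such triples; also $\eta_q=1$. Otherwise $\mathbb B=\Hom_v(A,A)\otimes\Q$ is the quaternion algebra whose set of finite ramified places is $\{q\}\setminus\{\infty\}$. For $\ell\ne q$ identify the Tate module of $A$ with $\oh_{K,\ell}$. That of $E_i$ is then $\fa_{i,\ell}^{-1}$. A quasi-isogeny of degree $m$ is an isogeny as soon as it is integral on these Tate modules.

Given $\fa_2$, the ideal $\fc$ determines $\fa_1$ and leaves $2u$ choices for $\alpha_0=(\phi_{\fa_2}^{-1}\varphi\phi_{\fa_1})_+$. Write $\phi_{\fa_2}^{-1}\varphi\phi_{\fa_1}=(1+j)\alpha_0$ with $j\in\mathbb B$ antilinear. The conditions on $j$ are that $j^2=-n/\Nm\fc$ and that, for $\fb=\fa_2^{-1}$,
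\begin{equation}\label{eq:lattice}
(1+j)\fb\fc\subset\fb,\qquad(1+j)\fb\fc\fn^{-1}\subset\fb\fn^{-1}\qquad\text{at all }\ell\ne q .
\end{equation}
An antilinear $j$ with this square exists if and only if $\mathbb B\simeq(-n\Nm\fc,D)_\Q$, which is the stated condition on the $\eta_\ell$. Fix one. By Hilbert's Theorem 90, the solutions are the $\lambda^{-1}j\lambda$, one for each $\lambda\in K^\times/\Q^\times$. Replacing $j$ by $\lambda^{-1}j\lambda$ in \eqref{eq:lattice} amounts to replacing $\fb$ by $\lambda\fb$. The map $(\fa_2,\lambda)\mapsto\lambda\fa_2^{-1}$ onto the fractional ideals modulo $\Q^\times$ is $u$-to-one. So the number of triples is $2u^2$ times the number of $\fb$ modulo $\Q^\times$ satisfying \eqref{eq:lattice}.

This last number is a product of local counts. At $q$ there is no condition, and the count is $e_q$. At $\ell\ne q$, let $\lambda$ and $\alpha$ generate $\fb_\ell$ and $\fc_\ell$. Then $\lambda^{-1}(1+j)\lambda\alpha$ is a map $y\mapsto\alpha y+\beta\bar y$, where $\beta$ is $\bar\lambda/\lambda$ times a fixed element. Up to units, $\Nm\beta$ is $n$ and $\Nm\alpha-\Nm\beta$ is $m$. Evaluating at $1$ and $\vartheta$ shows that the map preserves $\oh_{K,\ell}$ if and only if $\alpha+\beta\in\oh_{K,\ell}$.

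If $\ell\nmid D$, then \eqref{eq:lattice} says that $\beta\in\bar\fn_\ell$. For inert $\ell$ there is one class of $\fb_\ell$, and it satisfies this. For split $\ell$, the ideal $(\beta)$ runs once through the fractional ideals of norm $\ell^{\ord_\ell n}$, and $\max(0,1+\ord_\ell(n/N))$ of them lie in $\bar\fn_\ell$. If $\ell\mid D$, the two classes of $\fb_\ell$ give $\pm\beta$. Both qualify if $\alpha$ is integral. Otherwise $\sqrt D\alpha$ and $\sqrt D\beta$ are units whose squares agree modulo $\fd$, so exactly one qualifies. These counts agree with \eqref{eq:values}.
\end{proof}

\subsection{Comparison with the Fourier coefficients}

\begin{theorem}\label{thm:compare}
For $(m,N)=1$ we have $\langle T_m\Delta_\chi,\Delta_\chi\rangle=2\nu hu^2a_m(G)$.
\end{theorem}

\begin{proof}
We evaluate the multiplicities in Theorem \ref{thm:height}. For a curve with CM by $\oh_K$, the Chowla--Selberg formula reads $\hF=-\frac12L'(0)/L(0)-\frac14\log|D|$; see the case $g=1$ of \cite[Thm.~1.1]{YZ} for this normalization. Thus $\mu=\mu_m$.

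Let $v$ lie above a finite non-split prime $q$. The formal groups of $E_1$ and $E_2$ are both the canonical lifting, which is defined over the completed maximal unramified extension of $\oh_{K,q}$. Let $\varpi$ be a uniformizer of $K_q$ and $\mathcal R$ the maximal order of $\mathbb B_q$. Gross's theorem \cite[Prop.~3.3]{Gr} states that the endomorphism ring of the canonical lifting modulo $\varpi^l$ is $\oh_{K,q}+\varpi^{l-1}\mathcal R$. As $D$ is odd, $\mathcal R=\oh_{K,q}\oplus\oh_{K,q}j_q$ with $j_q$ antilinear and $\ord_qj_q^2=2-e_q$. By Serre--Tate theory, $\varphi$ therefore lifts exactly modulo $\varpi^{e_q(1+\ord_qn)/2}$. So $\mu_v(\varphi)=\frac12[F_v:\Q_q](1+\ord_qn)\log q$. Over all $v\mid q$, these numbers add up to $[F:K](1+\ord_qn)\log q$.

Now sum $\mu_v(\varphi)/[F:K]$ over all places and all triples with a given ideal $\fc$. By Lemma \ref{lem:count} and \eqref{eq:derivs}, the result is $2u^2\sigma_\fc'(0)$ if $n>0$, and $2u^2\sigma_\fc(0)Q(x)/P(x)$ if $n<0$. This includes the case of two or more primes with $\eta_\ell=-1$, where both sides vanish. By \eqref{eq:weight}, Theorem \ref{thm:height} and Theorem \ref{thm:kernel},
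\[
\langle T_mZ_\chi,Z_\chi\rangle=d_M\nu hu^2a_m(G).
\]
This number is real, so it also equals $\langle T_m\bar Z_\chi,\bar Z_\chi\rangle$. The mixed terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We conclude as in \cite[\S5.1]{Zh}. Counting chains of subgroups gives $T_mT_{m'}Z_\psi=\sum_{l\mid(m,m')}l\,T_{mm'/l^2}Z_{l\psi}$. Since $\rho$ is homogeneous of degree $2k-2$ in $\xi$, Theorem \ref{thm:height} shows that $Z_{l\psi}-l^{2k-2}Z_\psi$ lies in the kernel of the pairing. Modulo this kernel, the $T_m$ therefore define an action of the abstract Hecke algebra $\mathbb T$ of weight $2k$, which has the $T_m$ with $(m,N)=1$ as a basis over $\C$.

Write $G=\sum_\theta G_\theta$, where $\theta$ runs over the characters of $\mathbb T$ occurring in $S_{2k}(\Gamma_0(N))$. By self-adjointness and Theorem \ref{thm:compare},
\[
\langle T\Delta_\chi,T'\Delta_\chi\rangle=2\nu hu^2\sum_\theta a_1(G_\theta)\,\theta(T)\overline{\theta(T')}\qquad(T,T'\in\mathbb T).
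\]
Distinct characters are linearly independent. So $\mathbb T\Delta_\chi$ modulo the kernel of its pairing is an orthogonal sum of eigenlines, one for each $\theta$ with $a_1(G_\theta)\ne0$. For every $\theta$, the $\theta$-component of $\Delta_\chi$ has height $2\nu hu^2a_1(G_\theta)$. For the character of the newform $f$, multiplicity one gives $a_1(G_\theta)=(G,f)/(f,f)$. By Theorem \ref{thm:kernel} and the value of $\nu$,
\[
\langle\Delta'_{\chi,f},\Delta'_{\chi,f}\rangle=\frac{(a-1)!\,(b-1)!\,hu^2|D|^{a-1/2}}{4^b\pi^{2k}(f,f)}\,L'(f,\chi,b).\qedhere
\]
\end{proof}

\end{document}
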